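\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zmodp}{\Z/p\Z}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Mapping Incidences by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vu, Wood and Wood that a finitely
generated characteristic zero integral domain maps to $\Zmodp$, with finitely
many prescribed elements staying non-zero, for a set of primes of positive
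natural density. No theorem on the distribution of primes is assumed.

The main step counts factorizations of principal ideals in two ways. The proof
does not call on Galois theory, the Nullstellensatz, the class group or the
unit theorem, and the density it gives is independent of the prescribed
elements.
\end{abstract}

\section{Introduction}

A combinatorial question about finitely many complex numbers often depends only
on which of finitely many polynomials vanish at them, so one may try to move it
to a finite field. For linear relations this is done by the Freiman isomorphism
lemma \cite[Lemma 5.25]{TV}. Vu, Wood and Wood \cite{VWW} did it for all
polynomial relations. In this way they carried incidence bounds, sum-product
estimates, and results on matrix products and random matrices from $\Zmodp$ to
every characteristic zero integral domain. Our aim is to simplify the proof of
their theorem, including the analytic part, which they quote.

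Ring homomorphisms will preserve $1$, and $\Z[S]$ is the subring generated by
$S$. The \emph{relative density} of a set $P$ of primes is
$\lim_{x\to\infty}\abs{P\cap[1,x]}/\pi(x)$, where $\pi(x)$ counts all primes up
to $x$.

\begin{theorem}[{\cite[Theorem 1.1]{VWW}}]\label{main}
Suppose that $D$ is a characteristic zero integral domain and that
$S\subset D$ and $L\subset\Z[S]\setminus\{0\}$ are finite. Then there is a set
$P$ of primes, of positive relative density, such that for every $p\in P$ some
ring homomorphism $\phi_p:\Z[S]\to\Zmodp$ vanishes at no element of $L$.
\end{theorem}

Our set $P$ has density $1/m$, where $m$ is the degree of the fraction field of
$\Z[S]$ over the subfield generated by a maximal algebraically independent
subset of $S$. For $S=\{i\}$ this is $1/2$, the largest possible value.

The existence of the limit is a substantial part of the theorem. Infinitely
many suitable primes can be found by elementary means, as in Cassels's embedding
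theorem \cite{Cassels}. But even a lower bound of Chebyshev type would not prove
Theorem~\ref{main}: the primes in $\bigcup_k[4^k,2\cdot4^k]$ have positive lower
density, yet no subset of them has positive density.

The proof in \cite{VWW} uses the primitive element theorem twice, the
Nullstellensatz, and the Frobenius Density Theorem for natural density. The
shortest proof known to us is a folklore variant: map to a number field by the
Nullstellensatz, and quote Chebotarev's theorem or Landau's prime ideal theorem
\cite{Landau}. See \cite{Serre,Jarv} for related arguments and \cite{Grosu} for
a converse. These proofs leave the real work to the density theorem. That
theorem is normally derived from Weber's estimate \cite{Weber} for the number of
ideals of bounded norm, which is also the starting point of the recent
elementary proof in \cite{Burgin}. Weber's estimate in turn is proved from the
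finiteness of the class number, Dirichlet's unit theorem, and the geometry of a
fundamental domain for the units \cite[Chapters 5 and 6]{Marcus}.

We replace those two chapters of theory by one symmetry, that between $\fa$ and
$\fb$ in the equation $\fa\fb=(\alpha)$. We know of no earlier appearance of
this argument. The closest idea we know is in Iwasawa's adelic treatment of zeta
functions \cite{Iwasawa}, where the class number and unit theorems are
consequences and not hypotheses. We also replace the Nullstellensatz by the
standard device of specializing matrices, and Galois theory by rounding to an
integer. For a reader willing to quote a density theorem, the last section alone
is a proof, comparable to the folklore one. The saving is in the complete
argument. Apart from basic algebra and analysis, it quotes only the elements of
ideal factorization (Proposition~\ref{facts}) and L\'evy's continuity theorem
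(Proposition~\ref{levy}).

Section~\ref{s:count} contains the double counting. In Section~\ref{s:density}
we pass from ideals to primes by the classical method, and in
Section~\ref{s:proof} we deduce Theorem~\ref{main}.

\section{An ideal-counting result for number fields}\label{s:count}

Let $K$ be a number field of degree $d$, with ring of integers $\OK$. All ideals
are non-zero ideals of $\OK$, and implied constants depend only on $K$ and a
fixed basis of $\OK$. We use the following facts.

\begin{proposition}[{see \cite[Chapters 2 and 3]{Marcus}}]\label{facts}
The ring $\OK$ is the $\Z$-span of a $\Q$-basis $\omega_1,\dots,\omega_d$ of
$K$. Ideals factor uniquely into prime ideals, and one ideal divides another
exactly when it contains it. The norm $N\fa:=\abs{\OK/\fa}$ is finite, and
$N(\fa\fb)=N\fa\,N\fb$.
\end{proposition}

Let $I(x)$ be the number of ideals of norm at most $x$. It is finite, because an
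ideal of norm $n$ contains $n\OK$.

\begin{theorem}[Weber]\label{count}
There is a constant $c>0$ such that $I(x)=cx+O(x^{1-1/d})$ for $x\ge1$.
\end{theorem}

Use the basis to identify $\OK$ with $\Z^d\subset\R^d$. The determinant of
multiplication by $\alpha$ is a form $Q(\alpha)$ of degree $d$ in the
coordinates of $\alpha$. We have $Q(1)=1$, and $N(\alpha\OK)=\abs{Q(\alpha)}$
for non-zero $\alpha\in\OK$. Fix a closed cube $B$ centered at the element $1$,
so small that $Q>0$ on $B$, and let $\Gamma:=\{tv:t>0,\ v\in B\}$ be the cone
over it. We first count lattice points in this cone.

\begin{lemma}\label{lattice}
There is a constant $\kappa>0$ such that, uniformly for all ideals $\fa$ and
all $y\ge1$,
\[
\abs{\{\alpha\in\fa\cap\Gamma: Q(\alpha)\le y\,N\fa\}}
=\kappa y\bigl(1+O(y^{-1/d})\bigr).
\]
\end{lemma}

\begin{proof}
Put $n:=N\fa$. The cube $[0,n^{1/d}]^d$ contains more than $n$ integer points,
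so two of them differ by a non-zero $\beta\in\fa$. Then
$\beta\omega_1,\dots,\beta\omega_d$ are linearly independent vectors in $\fa$ of
length $O(n^{1/d})$. Hence every point of $\R^d$ is within $O(n^{1/d})$ of
$\fa$. The Voronoi cells of the rescaled lattice $(ny)^{-1/d}\fa$ therefore have
volume $1/y$ and diameter $O(y^{-1/d})$.

We must count the points of this lattice in
$\Omega:=\{v\in\Gamma:Q(v)\le1\}$, a fixed bounded set of some volume
$\kappa>0$. The union of the cells of these points differs from $\Omega$ only
within distance $O(y^{-1/d})$ of the boundary of $\Omega$. This boundary is
compact, and it lies in the union of finitely many hyperplanes and the
hypersurface $Q=1$, which is smooth because $v\cdot\nabla Q(v)=d$ on it. So the
union of the cells has volume $\kappa+O(y^{-1/d})$, and we multiply by $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
For $x,y\ge1$, let $T(x,y)$ be the number of triples $(\fa,\fb,\alpha)$ with
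\[
\alpha\in\OK\cap\Gamma,\qquad \fa\fb=\alpha\OK,\qquad N\fa\le x,\qquad N\fb\le y.
\]
Given $\fa$ and $\alpha$, the equation $\fa\fb=\alpha\OK$ is solvable exactly
when $\alpha\in\fa$. In that case $\fb$ is unique and $N\fb=Q(\alpha)/N\fa$.
Lemma~\ref{lattice} thus gives
$T(x,y)=I(x)\,\kappa y\,(1+O(y^{-1/d}))$. But $T(x,y)=T(y,x)$, and dividing by
$\kappa xy$ we get
\begin{equation}\label{sym}
\frac{I(x)}{x}\bigl(1+O(y^{-1/d})\bigr)=\frac{I(y)}{y}\bigl(1+O(x^{-1/d})\bigr).
\end{equation}
Fix one $x$ so large that the last factor lies in $[1/2,2]$. Since $I(x)\ge1$,
we see that $I(y)/y$ stays between two positive constants as $y\to\infty$. It
therefore tends to some $c>0$ along a sequence of $y$ going to infinity. Now
take any $x\ge1$ and let $y$ run through this sequence in \eqref{sym}. The
result is $I(x)/x=c+O(x^{-1/d})$.
\end{proof}

\begin{remark}
This proof does not evaluate $c$, which is where the class number and the
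regulator would appear. We will need only that $c\ne0$.
\end{remark}

\section{The density theorem}\label{s:density}

The ring $\Z[i]$ has two ideals of norm $5$, namely $(2+i)$ and $(2-i)$, and
none of norm $3$. Correspondingly, it has two homomorphisms to $\Z/5\Z$ and none
to $\Z/3\Z$. In general, let $\rho(p)$ be the number of ideals of $\OK$ whose
norm is the prime $p$. Each of them is a prime ideal with quotient $\Zmodp$.
Every prime ideal contains a unique prime $p$ and has norm a power of $p$.
Taking norms in the factorization of $p\OK$ gives
\begin{equation}\label{above}
\prod_{\fp\ni p}N\fp\le p^d,\qquad\text{and in particular}\qquad\rho(p)\le d.
\end{equation}
The next theorem says that $\rho(p)$ is $1$ on average.

\begin{theorem}[Landau]\label{density}
As $x\to\infty$, we have $\sum_{p\le x}\rho(p)\sim x/\log x$. In particular,
taking $K=\Q$, we have $\pi(x)\sim x/\log x$.
\end{theorem}

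The ideas in this section are classical. We use Mertens's trigonometric
inequality, applied to residues as in \cite{Zagier}, and the Wiener--Ikehara
lemma \cite{Ikehara}. We prove the lemma by the kernel method of Wiener and
Bochner \cite{Bochner}, with the final estimates left to L\'evy's theorem.

\begin{proposition}[L\'evy; see {\cite[Sections 25 and 26]{Bill}}]\label{levy}
Let $\mu_U$ (for $U>0$) and $\mu\ne0$ be finite positive measures on $\R$.
Suppose that $\int f\,d\mu_U\to\int f\,d\mu$ as $U\to\infty$ for each function
$f(u)=e^{i\xi u}$ with $\xi\in\R$. Then the same holds for every bounded Borel
function $f$ that is continuous $\mu$-almost everywhere.
\end{proposition}

\begin{lemma}[Wiener--Ikehara]\label{tauber}
Let $a_n\ge0$. Suppose that $G(s):=\sum_{n\ge1}a_nn^{-s}-1/(s-1)$ converges for
$\re s>1$ and extends continuously to $\re s\ge1$. Then
$\sum_{n\le x}a_n\sim x$.
\end{lemma}

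\begin{proof}
The function
\[
k(u):=\int_{-1}^1(1-\abs t)^2e^{-itu}\,dt=\frac{4(u-\sin u)}{u^3}
\]
lies between two positive multiples of $1/(1+u^2)$. For real $\xi$ put
$k_\xi(u):=e^{i\xi u}k(u)$. Since $1/(s-1)=\int_0^\infty e^{-(s-1)u}\,du$,
Fubini's theorem gives, for $\sigma>0$,
\begin{multline*}
\sum_n\frac{a_n}{n^{1+\sigma}}\,k_\xi(\log n-U)
-\int_0^\infty e^{-\sigma u}k_\xi(u-U)\,du\\
=\int_{-1}^1(1-\abs t)^2e^{i(t-\xi)U}G\bigl(1+\sigma+i(t-\xi)\bigr)\,dt.
\end{multline*}
Let $\sigma\to0$. The identity remains true at $\sigma=0$, with a convergent
sum: first for $\xi=0$ by monotone convergence, and then for every $\xi$ by
dominated convergence. At $\sigma=0$ the right side tends to $0$ as
$U\to\infty$, by the Riemann--Lebesgue lemma.

So Proposition~\ref{levy} applies to $d\mu=k(u)\,du$ and the measures $\mu_U$
with mass $a_nk(\log n-U)/n$ at each point $\log n-U$. Take $f(u):=e^u/k(u)$ for
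$u\le0$ and $f(u):=0$ for $u>0$. With $U=\log x$ we obtain
\[
\frac1x\sum_{n\le x}a_n=\int f\,d\mu_U\longrightarrow\int_{-\infty}^0e^u\,du=1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
For $\re s>1$, unique factorization and partial summation give
\[
\zeta_K(s):=\sum_{\fa}(N\fa)^{-s}=\prod_{\fp}\bigl(1-(N\fp)^{-s}\bigr)^{-1}
=\frac{cs}{s-1}+s\int_1^\infty\frac{I(x)-cx}{x^{s+1}}\,dx.
\]
By Theorem~\ref{count}, the last expression continues $\zeta_K$ to
$\re s>1-1/d$, with a simple pole at $1$ and no other pole. The product gives
\[
-\frac{\zeta_K'}{\zeta_K}(s)=\sum_{\fp}\sum_{j\ge1}\frac{\log N\fp}{(N\fp)^{js}}
=F(s)+H(s),\qquad F(s):=\sum_p\frac{\rho(p)\log p}{p^s},
\]
where $H$ collects the terms in which $(N\fp)^j$ is not a prime. By
\eqref{above}, $H$ is dominated by $d\sum_p\sum_{r\ge2}p^{-r\re s}\log p$, so it
is holomorphic for $\re s>1/2$. Hence $F$ is meromorphic near the line
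$\re s=1$, with at most simple poles. Its residue at $1+it$ is $-\nu(t)$, where
$\nu(t)$ is the order of $\zeta_K$ there. Here $\nu(0)=-1$, and $\nu(t)$ is a
non-negative integer for $t\ne0$.

Because $3+4\cos\theta+\cos2\theta=2(1+\cos\theta)^2\ge0$, for $\sigma>0$ we
have
\[
\sigma\re\bigl(3F(1+\sigma)+4F(1+\sigma+it)+F(1+\sigma+2it)\bigr)\ge0.
\]
Letting $\sigma\to0$ gives $3-4\nu(t)-\nu(2t)\ge0$, so $\nu(t)=0$ for all
$t\ne0$. Thus $F(s)-1/(s-1)$ is continuous on $\re s\ge1$, and
Lemma~\ref{tauber} yields $\sum_{p\le x}\rho(p)\log p\sim x$.

Finally, fix $0<\epsilon<1$. The primes $p\le x^{1-\epsilon}$ contribute at most
$d\,x^{1-\epsilon}$ to $\sum_{p\le x}\rho(p)$, and the others satisfy
$(1-\epsilon)\log x<\log p\le\log x$. As $\epsilon$ is arbitrary, the theorem
follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

It remains to map $\Z[S]$ to a number field. Let $E$ be the fraction field of
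$\Z[S]$, let $\{z_1,\dots,z_j\}$ be a maximal algebraically independent subset
of $S$ (possibly empty), and let $m:=[E:\Q(z_1,\dots,z_j)]$, which is finite.

\begin{lemma}\label{special}
Every finitely generated subring $R$ of $E$ has a homomorphism to a number field
of degree at most $m$.
\end{lemma}

\begin{proof}
Letting $E$ act on itself by multiplication represents its elements by
$m\times m$ matrices over $\Q(z_1,\dots,z_j)$. The matrices of the generators of
$R$ have a common denominator $g\in\Z[z_1,\dots,z_j]$, so every element of $R$
is represented by a matrix over $\Z[z_1,\dots,z_j,1/g]$. Evaluating at an
integer point where $g\ne0$ gives a homomorphism $R\to M_m(\Q)$.

The $\Q$-span $A$ of the image is a commutative algebra with identity. A minimal
non-zero $A$-invariant subspace of $\Q^m$ is a simple $A$-module, so it is
isomorphic to $A/\mathfrak m$ for a maximal ideal $\mathfrak m$. Then
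$A/\mathfrak m$ is a field of degree at most $m$ over $\Q$, and
$R\to A\to A/\mathfrak m$ is the required map.
\end{proof}

We can now construct the set $P$ and the maps $\phi_p$ of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be the subring of $E$ generated by $S$ and the inverses of the elements
of $L$. Lemma~\ref{special} gives a homomorphism $\phi:R\to K$, where $K$ has
degree $d\le m$. Clearing denominators in the images of the generators, we find
a positive integer $b$ with $\phi(R)\subset\OK[1/b]$.

Suppose that $p\nmid b$ and $\rho(p)>0$. Reduction modulo an ideal of norm $p$
extends to a homomorphism $\OK[1/b]\to\Zmodp$. Its composite with $\phi$ sends
no element of $L$ to zero, since these elements are units of $R$. Let $\phi_p$
be the restriction of the composite to $\Z[S]$.

To select a set of such primes that has a density, consider the step function
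\[
M(x):=\Bigl\lfloor\frac1m\sum_{p\le x}\rho(p)\Bigr\rfloor.
\]
It starts at $0$ and jumps only at primes with $\rho(p)>0$. Each jump equals
$1$, because $\rho(p)\le d\le m$ by \eqref{above}. Let $P$ consist of the primes
at which $M$ jumps, except those dividing $b$. Then $\phi_p$ exists for all
$p\in P$, and Theorem~\ref{density} gives
\[
\abs{P\cap[1,x]}=M(x)+O_b(1)\sim\frac{x}{m\log x}\sim\frac{\pi(x)}{m}.
\]
Hence $P$ has relative density $1/m>0$.
\end{proof}

\end{document}
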